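\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{{\rm Deg}}
\newcommand{\Reg}{{\rm Reg}}

\begin{document}

\title[Generic regularity in the Signorini problem]{A short proof of generic free boundary regularity in the Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fern\'andez-Real and Ros-Oton proved that, in a strictly increasing family of solutions to the Signorini problem in $\R^{n+1}$ with a smooth obstacle, almost every solution has a degenerate set of Hausdorff dimension at most $n-2$.

We give an elementary proof of this estimate. It treats all degenerate points at once, and uses no frequency formula, blow-up, or stratification. Starting from Caffarelli's classical $C^1$ and semiconvexity estimates, we show with the Poisson formula and one explicit barrier that raising the boundary data by $t$ pushes the free boundary to a distance at least $c\sqrt{t}$ from every degenerate point. The theorem then follows by counting cubes.
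\end{abstract}

\maketitle

\section{Introduction}

The Signorini, or thin obstacle, problem originates in the study of an elastic body resting on a rigid surface; we refer to \cite{Fer22} for its history and applications. Its free boundary is smooth outside a set of degenerate points, which for a particular solution may be as large as the free boundary itself. Fern\'andez-Real and Ros-Oton \cite{FR21} showed that this set is lower dimensional for \emph{almost every} solution.

The purpose of this note is to prove their theorem without any analysis of the different types of degenerate points.

\subsection{The Signorini problem}

We write $x=(x',y)\in\R^n\times\R$, identify $\R^n$ with the thin space $\{y=0\}$, and set $B_r^+=B_r\cap\{y>0\}$ and $B_r'=B_r\cap\{y=0\}$. The gradient and the Laplacian in $x'$ are denoted by $\nabla'$ and $\Delta'$. Given an obstacle $\varphi$ on $B_1'$ and a boundary datum $g$, the problem is
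\begin{equation}
\label{eq.sig}
\left\{\begin{array}{rcll}
\Delta u&=&0&\textrm{ in } B_1^+\\
\min\{-\de_y u,\,u-\varphi\}&=&0&\textrm{ on } B_1'\\
u&=&g&\textrm{ on } \de B_1\cap\{y>0\}.
\end{array}\right.
\end{equation}
It is understood in the weak sense: $u$ is the unique minimizer of the Dirichlet energy among functions in $H^1(B_1^+)$ that have boundary values $g$ and lie above $\varphi$ on $B_1'$. The contact set is $\Lambda(u):=B_1'\cap\{u=\varphi\}$, and the free boundary $\Gamma(u)$ is the boundary of $\Lambda(u)$ relative to $B_1'$.

\subsection{The free boundary}
\label{ssec.fb}

The set of \emph{degenerate points} is
\begin{equation}
\label{eq.deg}
\Deg(u):=\Big\{x_\circ\in\Gamma(u):\ \limsup_{r\downarrow0}\,r^{-2}\sup_{B_r'(x_\circ)}(u-\varphi)<\infty\Big\}.
\end{equation}
The set $\Reg(u)$ of \emph{regular points} consists of those $x_\circ\in\Gamma(u)$ at which the same supremum is comparable to $r^{3/2}$ for small $r$. For $\varphi\in C^\infty$ the following facts are known:
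\begin{itemize}
\item $\Gamma(u)$ is the disjoint union of $\Reg(u)$ and $\Deg(u)$, and $\Reg(u)$ is relatively open in $\Gamma(u)$; see \cite{ACS08, CSS08}.
\item $\Reg(u)$ is an $(n-1)$-dimensional $C^\infty$ manifold; see \cite{KPS15, DS16, JN17, KRS19}.
\end{itemize}
We need these facts only to restate the bound on $\Deg(u)$ as a regularity result, as is done in \cite{FR21}. They play no role in the proof of the bound.

\subsection{Our results}

Let $u_\lambda$, for $\lambda\in[0,1]$, solve \eqref{eq.sig} with a fixed obstacle $\varphi$ and with data $g_\lambda\in C^0(\de B_1)$. We assume that, whenever $0\le\lambda<\mu<1$,
\begin{equation}
\label{eq.mono}
\begin{array}{rcll}
g_\mu-g_\lambda&\ge&0&\textrm{ on } \de B_1\cap\{y>0\},\\
g_\mu-g_\lambda&\ge&\mu-\lambda&\textrm{ on } \de B_1\cap\{y\ge\frac12\}.
\end{array}
\end{equation}
The result we prove is \cite[Theorem 1.1]{FR21}, including its extension to $C^{3,1}$ obstacles.

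\begin{thm}
\label{thm.main}
Let $\varphi\in C^{3,1}_{\rm loc}(B_1')$, and let $u_\lambda$ be solutions of \eqref{eq.sig} whose data satisfy \eqref{eq.mono}. Then
\[
\dim_{\mathcal H}\big(\Deg(u_\lambda)\big)\le n-2\quad\textrm{for a.e.}\quad\lambda\in[0,1].
\]
(When $n=1$, this means that $\Deg(u_\lambda)$ is empty.)

Consequently, if $\varphi\in C^\infty$, then for a.e. $\lambda$ there is a relatively closed set of Hausdorff dimension at most $n-2$ outside of which $\Gamma(u_\lambda)$ is an $(n-1)$-dimensional $C^\infty$ manifold.
\end{thm}

A few more lines give the following refinement, which is not needed for Theorem~\ref{thm.main}. We denote the upper Minkowski dimension by $\overline{\dim}_{\mathcal M}$.

\begin{prop}
\label{prop.extra}
In the setting of Theorem~\ref{thm.main}, let $n\ge2$. Then, for a.e. $\lambda\in[0,1]$ and all $h\in(0,1)$,
\[
\overline{\dim}_{\mathcal M}\big(\Deg(u_\lambda)\cap B_{1-h}\big)\le n-2\qquad\textrm{and}\qquad \mathcal H^{n-2}\big(\Deg(u_\lambda)\big)=0.
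\]
In particular, in $\R^3$ almost every $u_\lambda$ has no degenerate points.
\end{prop}

Let us compare with earlier work. Generic regularity for the classical obstacle problem is due to Monneau \cite{Mon03} and to Figalli, Ros-Oton, and Serra \cite{FRS20}. Their scheme is to estimate how fast the free boundary leaves a singular point as $\lambda$ grows, and to conclude by a covering argument. We follow this scheme, as do \cite{FR21} and, for minimal hypersurfaces, \cite{CMS23}.

In \cite{FR21}, degenerate points are sorted by their order $\kappa\ge2$, which is defined through a truncated frequency formula. Points with $\kappa\ge3$ are handled by a barrier, and those with $2<\kappa<3$ by the dimension bound of Focardi and Spadaro \cite{FoS22}. For $\kappa=2$ one uses the uniqueness of blow-ups, barriers in the complement of thin cones, a Monneau-type formula, and Whitney's extension theorem. Franceschini and Savin \cite{FrS24} have since shown that orders in $(2,3)$ do not occur. This shortens the proof, but the frequency formula, the blow-ups, and the separate study of $\kappa=2$ remain.

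Finer stratifications lead to the better bound $n-3-\alpha$, for some $\alpha>0$. This was proved by Fern\'andez-Real and Torres-Latorre \cite{FT23} for $\varphi=0$, and by Carducci and Colombo \cite{CC24} for $\varphi\in C^{4,\gamma}$; see also \cite{CCT26} for the parabolic problem. We do not recover these improvements. Nor do we treat the other results of \cite{FR21}, on points of higher order and on the fractional and parabolic problems.

In the works just mentioned, the speed of the free boundary is estimated stratum by stratum. Here we prove a single inequality, with a locally uniform constant:
\begin{equation}
\label{eq.key}
x_\circ\in\Deg(u_\lambda),\quad x_\circ+z\in\Gamma(u_\mu),\quad\lambda<\mu\qquad\Longrightarrow\qquad\mu-\lambda\le C|z|^2.
\end{equation}
The idea is the following. Let $w_\lambda=u_\lambda-\varphi$. Rather than comparing $w_\mu$ with $w_\lambda$, we compare it with the \emph{tangent planes} of $w_\lambda$, by means of
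\[
\Phi(x)=w_\mu(x+z)-w_\lambda(x)-z\cdot\nabla' w_\lambda(x).
\]
This function is nonnegative on $\Lambda(u_\lambda)$, and superharmonic elsewhere up to an error $C|z|^2$. By semiconvexity, it is at least $c(\mu-\lambda)|y|-C|z|^2$. So if \eqref{eq.key} fails, $\Phi$ grows at least linearly along the vertical line through $x_\circ$. However, each of its three terms is $o(|y|)$ on that line.

The use of $\Phi$ is, as far as we know, new in this problem, but the tools we apply to it are not. Lemma~\ref{lem.hopf} is the first step in the proof of \cite[Lemma 2.1]{FR21}, and our barrier is a variant of the quadratic one in \cite{ACS08, CSS08, FR21}. Comparing a time derivative with spatial derivatives through the maximum principle is a familiar device in the Stefan problem; see \cite{FRS24}. Finally, Lemma~\ref{lem.poisson} integrates the one-signed function $\de_yu$ against a positive weight, in the same spirit as the results on homogeneous solutions in \cite{GP09, FrS24}.

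\subsection{Organization of the paper}

Section~\ref{sec.pert} contains the proof of \eqref{eq.key}. In Section~\ref{sec.proof} we deduce Theorem~\ref{thm.main} and Proposition~\ref{prop.extra} from it.

\section{Degenerate points under monotone perturbations}
\label{sec.pert}

We extend every solution $u$ evenly in $y$, so that it is superharmonic in $B_1$ and harmonic in $B_1\setminus\Lambda(u)$. The only regularity result we use is the following one; see also \cite[Section 3]{Fer22}.

\begin{thm}[\cite{Caf79}]
\label{thm.caf}
Let $u$ solve \eqref{eq.sig} with $\varphi\in C^{1,1}(B_1')$. Then $u\in C^1(\overline{B_{1/2}^+})$, and for every unit vector $e$ in the thin space,
\[
\de_{ee}u\ge-C\big(\|u\|_{L^2(B_1)}+\|\varphi\|_{C^{1,1}(B_1')}\big)\quad\textrm{in}\quad B_{1/2},
\]
where $C$ depends only on $n$.
\end{thm}

By scaling, it applies in any ball $B_r(x_\circ)\subset\subset B_1$ centered on the thin space.

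From now on, $\varphi$ and $u_\lambda$ are as in Theorem~\ref{thm.main}. We set
\[
w_\lambda(x):=u_\lambda(x)-\varphi(x'),\qquad f(x):=-\Delta'\varphi(x').
\]
Then $f\in C^{1,1}_{\rm loc}(B_1)$ and, in the sense of distributions,
\begin{equation}
\label{eq.w}
\Delta w_\lambda\le f\quad\textrm{in}\quad B_1,\qquad\Delta w_\lambda=f\quad\textrm{in}\quad B_1\setminus\Lambda(u_\lambda).
\end{equation}
Both $w_\lambda$ and $\nabla'w_\lambda$ are continuous in $B_1$. On the thin space, $\de_y$ will always denote the derivative from above. Since $w_\lambda\ge0$ on $B_1'$, and since $\de_yw_\lambda$ is continuous on $B_1'$ and vanishes off the contact set,
\begin{equation}
\label{eq.vanish}
w_\lambda=|\nabla'w_\lambda|=0\quad\textrm{on}\quad\Lambda(u_\lambda),\qquad\de_yw_\lambda=0\quad\textrm{on}\quad\Gamma(u_\lambda).
\end{equation}

We first carry the monotonicity of the data into the interior.

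\begin{lem}
\label{lem.hopf}
Let $0\le\lambda<\mu<1$ and $h\in(0,1)$. Then $u_\mu\ge u_\lambda$ in $B_1$, and
\[
u_\mu-u_\lambda\ge c\,(\mu-\lambda)|y|\quad\textrm{in}\quad B_{1-h},
\]
for some $c>0$ depending only on $n$ and $h$.
\end{lem}

\begin{proof}
The functions $\min\{u_\lambda,u_\mu\}$ and $\max\{u_\lambda,u_\mu\}$ are competitors for $u_\lambda$ and $u_\mu$ respectively, and the two pairs have the same total energy. By uniqueness of minimizers, $u_\lambda\le u_\mu$.

Let $\psi$ be the harmonic function in $B_1^+$ with boundary values $\max\{2y-1,0\}$. By \eqref{eq.mono} and the maximum principle, $u_\mu-u_\lambda\ge(\mu-\lambda)\psi$ in $B_1^+$. By Hopf's lemma, $\psi\ge cy$ in $B_{1-h}^+$.
\end{proof}

The next lemma is the only place where degeneracy is used.

\begin{lem}
\label{lem.poisson}
Let $x_\circ\in\Deg(u_\lambda)$. Then $\nabla'w_\lambda(x_\circ',y)=o(y)$ as $y\downarrow0$.
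\end{lem}

\begin{proof}
Let $v(x):=u_\lambda(x_\circ+x)-\varphi(x_\circ')-\nabla'\varphi(x_\circ')\cdot x'$. We must show that $\nabla'v(0,y)=o(y)$. For a small $r>0$, the function $v\in C^1(\overline{B_r^+})$ is harmonic in $B_r^+$. By \eqref{eq.vanish}, \eqref{eq.deg}, and \eqref{eq.sig},
\[
\nabla v(0)=0,\qquad|v(\xi,0)|\le C|\xi|^2,\qquad\sigma(\xi):=-\de_yv(\xi,0)\ge0\qquad\textrm{for }\xi\in B_r'.
\]
In this proof, constants may depend on $v$ and $r$.

Let $K(x)=c_n\,y\,|x|^{-n-1}$ be the Poisson kernel of the half-space. For $y>0$ it satisfies
\[
|\nabla'K|\le C|x|^{-1}K,\qquad|\de_{yy}K|=|\Delta'K|\le C|x|^{-2}K.
\]
In $B_r^+$ we write
\begin{align}
\label{eq.P1}
v(x)&=\int_{B_r'}K(x'-\xi,y)\,v(\xi,0)\,d\xi+H_1(x),\\
\label{eq.P2}
-\de_yv(x)&=\int_{B_r'}K(x'-\xi,y)\,\sigma(\xi)\,d\xi+H_2(x).
\end{align}
The functions $H_1$ and $H_2$ are harmonic and vanish continuously on $B_r'$. By odd reflection, they are smooth near the origin.

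Differentiating \eqref{eq.P1} twice we get, for small $y>0$,
\[
|\de_{yy}v(0,y)|\le C\int_{\R^n}K(\xi,y)\,d\xi+C\le C,
\]
and therefore $|\de_yv(0,y)|\le Cy$. Now evaluate \eqref{eq.P2} at $(0,y)$, divide by $y$, and let $y\downarrow0$. Since $\sigma\ge0$ and $H_2(0,y)=O(y)$, monotone convergence gives
\[
\int_{B_r'}\frac{\sigma(\xi)}{|\xi|^{n+1}}\,d\xi<\infty.
\]
Finally, differentiating \eqref{eq.P2} in $x'$,
\[
|\de_y\nabla'v(0,y)|\le C\int_{B_r'}\frac{y}{\sqrt{|\xi|^2+y^2}}\,\frac{\sigma(\xi)}{|\xi|^{n+1}}\,d\xi+|\nabla'H_2(0,y)|.
\]
As $y\downarrow0$, the integral tends to $0$ by dominated convergence, and the last term tends to $|\nabla'H_2(0)|=0$. Since $\nabla'v(0)=0$, integrating in $y$ gives $\nabla'v(0,y)=o(y)$.
\end{proof}

We can now prove \eqref{eq.key}.

\begin{prop}
\label{prop.key}
For every $h\in(0,1)$ there is a constant $C_*$, depending only on $n$, $h$, $\varphi$, and the family $\{u_\lambda\}$, with the following property. If $0\le\lambda<\mu\le1-h$, $x_\circ\in\Deg(u_\lambda)\cap B_{1-h}$, and $x_\circ+z\in\Gamma(u_\mu)$, then
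\[
\mu-\lambda\le C_*|z|^2.
\]
\end{prop}

\begin{proof}
Let $\rho:=h/8$, so that $B_{4\rho}(x_\circ)\subset B_{1-h/2}$. Taking $C_*\ge\rho^{-2}$, we may assume that $|z|<\rho$. Note that $z$ lies in the thin space.

Since $u_0\le u_\lambda\le u_{1-h}$, the norm $\|u_\lambda\|_{L^2(B_1)}$ is bounded independently of $\lambda$. Hence, by Theorem~\ref{thm.caf} in $B_{4\rho}(x_\circ)$ and the regularity of $\varphi$, there is $M>0$, independent of $\lambda$ and $x_\circ$, such that
\begin{equation}
\label{eq.M}
\de_{ee}w_\lambda\ge-2M\quad\textrm{and}\quad\de_{ee}f\le2M\quad\textrm{in}\quad B_{2\rho}(x_\circ),
\end{equation}
for all unit vectors $e$ in the thin space. Let $c$ be the constant of Lemma~\ref{lem.hopf} for the ball $B_{1-h/2}$, and set
\[
\delta:=c\,(\mu-\lambda),\qquad\eps:=M|z|^2,\qquad a:=\delta-\frac{(n+2)\,\eps}{\rho}.
\]
It is enough to show that $a\le0$. Suppose instead that $a>0$.

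Let $B:=B_\rho(x_\circ)$, and consider the continuous function
\[
\Phi(x):=w_\mu(x+z)-w_\lambda(x)-z\cdot\nabla'w_\lambda(x),\qquad x\in\overline B.
\]
It has the following three properties.
\begin{enumerate}
\item[(i)] $\Phi\ge0$ on $B\cap\Lambda(u_\lambda)$. Indeed, there $\Phi(x)=w_\mu(x+z)$ by \eqref{eq.vanish}, and $x+z\in B_1'$.
\item[(ii)] $\Delta\Phi\le\eps$ in $B\setminus\Lambda(u_\lambda)$. Indeed, by \eqref{eq.w} and \eqref{eq.M}, in this open set
\[
\Delta\Phi\le f(x+z)-f(x)-z\cdot\nabla'f(x)\le M|z|^2.
\]
\item[(iii)] $\Phi\ge\delta|y|-\eps$ in $\overline B$. This is the sum of the inequalities
\[
w_\mu(x+z)-w_\lambda(x+z)\ge\delta|y|,\qquad w_\lambda(x+z)-w_\lambda(x)-z\cdot\nabla'w_\lambda(x)\ge-\eps,
\]
which follow from Lemma~\ref{lem.hopf} and \eqref{eq.M} respectively.
\end{enumerate}

We compare $\Phi$ with the barrier
\[
P(x):=a|y|+\frac{\eps}{\rho^2}\Big((n+2)\,y^2-|x-x_\circ|^2\Big).
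\]
We have $P\le0$ on the thin space. Since $a|y|$ is subharmonic, $\Delta P\ge2\eps/\rho^2\ge\eps$. On $\de B$, using $y^2\le\rho|y|$, we get $P\le\delta|y|-\eps$. Thus, by (i)--(iii), $\Phi-P$ is superharmonic in $B\setminus\Lambda(u_\lambda)$ and nonnegative on the boundary of this set. The maximum principle gives $\Phi\ge P$ in $B$, and in particular
\[
\Phi(x_\circ',y)\ge a\,y\quad\textrm{for}\quad0<y<\rho.
\]

On the other hand,
\[
\Phi(x_\circ',y)=w_\mu(x_\circ'+z,y)-w_\lambda(x_\circ',y)-z\cdot\nabla'w_\lambda(x_\circ',y).
\]
As $y\downarrow0$, the first two terms are $o(y)$ by \eqref{eq.vanish}, because $x_\circ+z\in\Gamma(u_\mu)$ and $x_\circ\in\Gamma(u_\lambda)$. The third is $o(y)$ by Lemma~\ref{lem.poisson}. This contradicts $a>0$.
\end{proof}

\section{Proof of the main results}
\label{sec.proof}

It remains to count the cubes that meet the degenerate set.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
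Fix $h\in(0,1)$, and let $E_\lambda:=\Deg(u_\lambda)\cap B_{1-h}$ for $\lambda\in[0,1-h]$. By Proposition~\ref{prop.key},
\begin{equation}
\label{eq.holder}
|\lambda-\mu|\le C_*|p-q|^2\quad\textrm{for all}\quad p\in E_\lambda,\ q\in E_\mu.
\end{equation}

Given $k\in\N$, divide $[-1,1)^n$ into $(2k)^n$ half-open cubes of side $1/k$. For each such cube $Q$, let $I_Q$ be the smallest closed interval (possibly empty) that contains $\{\lambda:E_\lambda\cap Q\ne\varnothing\}$. By \eqref{eq.holder}, $|I_Q|\le nC_*k^{-2}$. The set $E_\lambda$ meets at most
\[
N_k(\lambda):=\sum_Q\chi_{I_Q}(\lambda)
\]
of the cubes, and
\begin{equation}
\label{eq.count}
\int_0^{1-h}k^{2-n}N_k(\lambda)\,d\lambda=k^{2-n}\sum_Q|I_Q|\le2^nnC_*.
\end{equation}
By Fatou's lemma, $\liminf_{k\to\infty}k^{2-n}N_k(\lambda)<\infty$ for a.e. $\lambda\in[0,1-h]$. If $n\ge2$, this gives $\mathcal H^{n-2}(E_\lambda)<\infty$. If $n=1$, it forces $N_k(\lambda)=0$ for some $k$, so that $E_\lambda=\varnothing$.

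Letting $h\downarrow0$ along a sequence, we obtain the dimension bound. The last assertion of the theorem follows from it and from the two facts recalled in Subsection~\ref{ssec.fb}.
\end{proof}

For the refinement we add a density point argument, of the kind used in the Morse--Sard theorem with borderline regularity; see \cite{Bat93}.

\begin{proof}[Proof of Proposition~\ref{prop.extra}]
We keep the notation of the previous proof. It suffices to prove both claims for $E_\lambda$, with $h$ fixed.

By \eqref{eq.count}, the function $\sum_{j\ge1}j^{-2}2^{j(2-n)}N_{2^j}$ is integrable. So for a.e. $\lambda$ we have $N_{2^j}(\lambda)\le C_\lambda\,j^22^{j(n-2)}$ for all $j\ge1$, which gives $\overline{\dim}_{\mathcal M}E_\lambda\le n-2$.

To prove that $\mathcal H^{n-2}(E_\lambda)=0$ for a.e. $\lambda$, by Fatou's lemma it is enough to show that the integral in \eqref{eq.count} tends to $0$ as $k\to\infty$. If $Q_k(\xi)$ denotes the cube containing $\xi$, this integral equals
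\[
\int_{[-1,1)^n}k^2\,|I_{Q_k(\xi)}|\,d\xi.
\]
The integrand is at most $nC_*$, so we only have to check that it tends to $0$ almost everywhere. Let $E:=\bigcup_\lambda E_\lambda$. If $\xi\notin\overline E$, the integrand vanishes for large $k$.

Now let $\xi$ be a Lebesgue density point of $\overline E$, and fix $m\in\N$. For large $k$, every ball of radius $1/(mk)$ centered in $Q_k(\xi)$ meets $E$. Given two points of $E\cap Q_k(\xi)$, divide the segment between them into $m$ equal parts, and move each interior division point by less than $1/(mk)$ to a point of $E$. Applying \eqref{eq.holder} to each of the $m$ steps, we find
\[
k^2\,|I_{Q_k(\xi)}|\le k^2\,m\,C_*\left(\frac{\sqrt n+2}{mk}\right)^2=\frac{C_*(\sqrt n+2)^2}{m}.
\]
Since $m$ is arbitrary, the integrand tends to $0$ at $\xi$, and the proof is complete.
\end{proof}

\end{document}
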